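\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathsf P}
\newcommand{\DD}{\mathsf D}
\newcommand{\MM}{\mathsf M}
\newcommand{\ppar}[1]{\par\addvspace{\medskipamount}\noindent{\bfseries #1.}\enspace\ignorespaces}

\begin{document}

\title{Path-Minimality of Positive $p$-Energy for Connected Graphs}
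\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive $p$-energy $\E_p^+(G)$ of a graph $G$ is the sum of the $p$th powers of its positive adjacency eigenvalues. We show that
$$
\E_p^+(G)\ge \E_p^+(P_n)
$$
for all connected graphs $G$ of order $n$ and all real $p\ge2$, and that the path $P_n$ is the only extremal graph when $p>2$. This proves a conjecture of Tang, Liu and Wang in full. It strengthens the theorem of Liu and Tang that the path minimizes the total $p$-energy, and its endpoint $p=2$ is the positive half of the square-energy theorem of Liu, Tang and Zhang.

The argument deletes one carefully chosen vertex. For $2<p<3$, we bound the phase in a Coulson-type integral by counting closed walks of length four, in a way that is insensitive to pendant trees. For $p\ge3$, we use a convexity argument and the positivity of odd spectral moments. No computer verification is needed.
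\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and main result}

All graphs are finite and simple. Let $G$ have order $n$, adjacency matrix $A(G)$ and eigenvalues $\lambda_1(G),\ldots,\lambda_n(G)$. Put $x_+=\max\{x,0\}$ and $x_-=\max\{-x,0\}$. For $p>0$, the \emph{positive} and \emph{negative $p$-energies} of $G$, and its \emph{$p$-energy}, are
\[
\E_p^\pm(G):=\sum_{i=1}^n\bigl(\lambda_i(G)\bigr)_\pm^p,
\qquad
\E_p(G):=\E_p^+(G)+\E_p^-(G).
\]
Nikiforov~\cite[Question~4.51]{Nik} asked whether the path $P_n$ has the least $p$-energy among connected graphs of order $n$ when $p>2$. For even integers $p$ this follows from Csikv\'ari's work on closed walks~\cite{Csi}. Liu and Tang answered the question for all exponents.

\begin{theorem}[{\cite[Theorem~1.3]{LT}}]\label{thm:LT}
If $G$ is connected of order $n$ and $p\ge2$, then $\E_p(G)\ge\E_p(P_n)$. When $p>2$, the inequality is strict unless $G\cong P_n$.
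\end{theorem}

Tang, Liu and Wang proposed that the positive eigenvalues alone already satisfy the corresponding bound.

\begin{conjecture}[{\cite[Conjecture~4.6]{TLW}}]\label{conj}
If $G$ is connected of order $n$ and $p\ge2$ is real, then $\E_p^+(G)\ge\E_p^+(P_n)$.
\end{conjecture}

For bipartite graphs $\E_p=2\E_p^+$, so the two inequalities coincide. In general Conjecture~\ref{conj} is the stronger one. It implies the inequality of Theorem~\ref{thm:LT} (see Corollary~\ref{cor:mixed}), whereas a bound on $\E_p$ does not say how the energy is divided between the two signs. At $p=2$, for instance, the inequality of Theorem~\ref{thm:LT} says only that $G$ has at least $n-1$ edges. Conjecture~\ref{conj} at $p=2$ is the positive half of the square-energy conjecture of Elphick, Farber, Goldberg and Wocjan~\cite{EFGW}, which stood for ten years.

The following cases were known. Lower bounds linear in $n$ were found by Akbari, Kumar, Mohar and Pragada~\cite{AKMP} for $p\ge4$, and by Chen, Wang and Zhang~\cite{CWZ} for $p=3$. Liu and Tang~\cite{LT2} proved the conjecture for bipartite graphs and for line graphs, and for all connected graphs when $p=4$ or $p\ge3$ is an odd integer. Liu, Tang and Zhang~\cite{LTZ} then proved the square-energy conjecture. They deduced the sharp bound $\E_p^-(G)\ge\E_p^-(K_n)$ for $p\ge2$, and recorded Conjecture~\ref{conj} as open in general.

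We prove the conjecture and determine the extremal graph.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph of order $n$, and let $p\ge2$ be real. Then
\[
\E_p^+(G)\ge\E_p^+(P_n).
\]
When $p>2$, the inequality is strict unless $G\cong P_n$.
\end{theorem}

The range of $p$ cannot be enlarged. For $0<p<2$ and $n\ge4$, the star has positive $p$-energy $(n-1)^{p/2}$. This is less than $\E_p^+(P_n)$, because $P_n$ has at least two positive eigenvalues and their squares sum to $n-1$.

\subsection{Proof outline}

The proof of Theorem~\ref{thm:LT} begins by passing to a bipartite spanning subgraph. That step is not available here: $\E_p^+$ can increase when an edge is deleted, for every $p\ge1$~\cite{Afr}. Odd cycles must therefore be treated directly.

\ppar{Reduction to a deletion problem}
Trees are covered by Theorem~\ref{thm:LT}. In a smallest counterexample with a cycle, we look for a vertex $v$ whose \emph{gain} $\E_p^+(G)-\E_p^+(G-v)$ exceeds the \emph{path deficit}, that is, the cost of joining paths of the same orders as the components of $G-v$ into $P_n$. We search at an extremity of the block structure. There, a union $F$ of blocks meets the rest of the graph in one vertex $r$, and otherwise carries only pendant trees.

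\subsubsection{The case \texorpdfstring{$2<p<3$}{2<p<3}}

This is the main part of the proof. The gain is an integral of $\log R$, where $R$ is a ratio of two characteristic polynomials on the imaginary axis. For bipartite graphs $R$ is real. In general its phase causes a loss.

\ppar{Bounding the phase}
Suppose that $v$ has $d$ neighbors in $F$ and $t$ further neighbors in pendant trees. If at most $\rho d^2$ closed $4$-walks in $F$ start at $v$ and do not return halfway, we show that the gain exceeds
\[
(d+t)^{p/2}-(\theta d)^{p/2},
\qquad
\theta=\frac{1+\log(\rho+1/2)}{2\pi},
\]
provided that $\rho\ge1$ and $\theta\le1$. Pendant trees do not enter the loss term, however large their degrees.

\ppar{Choosing the vertex}
Since $\theta$ grows only logarithmically, this estimate suffices unless the chosen vertex has very large degree. For $d\ge60$ we use a variational bound at $p=2$ instead. A separate argument removes triangular blocks, and four cases then supply a suitable vertex.

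\subsubsection{The case \texorpdfstring{$p\ge3$}{p>=3}}

For $3\le p\le5$, Jensen's inequality shows that the gain does not increase when the non-tree branch at $v$ is replaced by two leaves. For $p\ge5$, the gain is bounded below in terms of closed walks through $v$ of even length close to $p$.

\subsubsection{Equality}

For $p>2$ the argument gives a strict inequality for every graph with a cycle, so the equality case reduces to trees. The case $p=2$ follows by continuity.

\subsection{Scope of the paper}

From Theorem~\ref{thm:LT} we use only the case of trees, which does not depend on the computer-assisted parts of~\cite{LT}. We do not use~\cite{LTZ}, so we also obtain a new proof that $\E_2^+(G)\ge n-1$.

Several ideas are borrowed. The comparison of gain with path deficit, and the path estimates behind Lemmas~\ref{lem:deficit} and~\ref{lem:increments}, come from~\cite{LT}. Lemma~\ref{lem:gain}(i) and the case $j=1$ of Lemma~\ref{lem:odd} are contained in~\cite[Lemma~3.4]{LT2} and its proof. Combined with~\cite[Lemma~3.5]{LT}, that lemma already yields the range $3\le p\le4$. Integral formulas of the type used here go back to Coulson~\cite{Cou}; see~\cite{TLW2,NZ} for applications to $p$-energies and square energies. The variational description of $\E_2^+$ is used in~\cite{Zha,LTZ}.

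\subsection{Paper organization}

Section~\ref{sec:prelim} sets up gains, branch replacement and minimal counterexamples. Section~\ref{sec:small} handles $2<p<3$, and Section~\ref{sec:large} handles $p\ge3$. Section~\ref{sec:completion} assembles the proof. Two scalar inequalities are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral notation}

For a real symmetric matrix $M$, we define $M_\pm$ by functional calculus and put $\E_p^+(M)=\tr M_+^p$. The \emph{spectral measure} $\sigma_{M,b}$ of a real vector $b$ is defined by
\[
\int f\,d\sigma_{M,b}=b^\top f(M)b .
\]
If $M$ is the adjacency matrix of a forest and $b$ is supported on at most one vertex of each component, then $\sigma_{M,b}$ is symmetric about $0$. We write $e_v$ for the basis vector of a vertex $v$.

Two standard facts will be used. If $f$ is convex, then so is $M\mapsto\tr f(M)$~\cite{Dav}. If $f$ is $C^1$, then $\frac{d}{d\tau}\tr f(M_\tau)=\tr\bigl(f'(M_\tau)\dot M_\tau\bigr)$ along any $C^1$ family. Convexity gives the superadditivity of~\cite{AKMP}:
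\begin{equation}\label{eq:super}
\E_p^+(G)\ge\E_p^+(G[U])+\E_p^+(G-U)\qquad(U\subseteq V(G),\ p\ge1).
\end{equation}

Put $\PP_p(n)=\E_p^+(P_n)$. By interlacing, this is non-decreasing in $n$. The \emph{path deficit} of positive integers $n_1,\ldots,n_q$ is
\[
\DD_p(n_1,\ldots,n_q):=\PP_p(1+n_1+\cdots+n_q)-\sum_{i=1}^q\PP_p(n_i).
\]

\subsection{Vertex gains}

Define
\[
\gamma_p^\pm(G,v):=\E_p^\pm(G)-\E_p^\pm(G-v),
\qquad \gamma_p:=\gamma_p^+ .
\]
Let $W_k(G,v)$ be the number of closed walks of length $k$ in $G$ that visit $v$. Then
\begin{equation}\label{eq:walks}
\gamma_k^+(G,v)+(-1)^k\gamma_k^-(G,v)=\tr A(G)^k-\tr A(G-v)^k=W_k(G,v).
\end{equation}
In particular, if $G$ is bipartite then $\gamma_{2j}(G,v)=\frac12W_{2j}(G,v)$ and $\gamma_2(G,v)=d_G(v)$.

\begin{lemma}\label{lem:gain}
Fix $G$, $v$ and a sign. Then $\gamma_p^\pm\ge0$, and:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\gamma_p^\pm\ge(\gamma_q^\pm)^{p/q}$ whenever $p\ge q>0$;
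\item $p\mapsto\gamma_p^\pm/p$ is log-convex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi(x)$ be the number of eigenvalues of $\pm A(G)$ above $x$, minus the corresponding number for $\pm A(G-v)$. Interlacing gives $\xi(x)\in\{0,1\}$, and
\[
\gamma_p^\pm=p\int_0^\infty x^{p-1}\xi(x)\,dx .
\]
H\"older's inequality gives (ii). For (i), put $a=(\gamma_q^\pm)^{1/q}$ and integrate
\[
x^{q-1}(x^{p-q}-a^{p-q})\bigl(\xi(x)-\mathbf 1_{[0,a]}(x)\bigr)\ge0
\]
over $x>0$.
\end{proof}

\subsection{Replacing a branch}

Let $p>2$ and $f(x)=x_+^p$. For $\lambda\in\mathbb R$ define
\[
k_\lambda(x):=\int_0^1f''\bigl((1-\tau)\lambda+\tau x\bigr)\,d\tau .
\]
Thus $f'(\lambda)-f'(x)=k_\lambda(x)(\lambda-x)$ and $k_\lambda(x)=k_x(\lambda)$. The function $k_\lambda$ is continuous, non-negative, non-decreasing, and positive on $(0,\infty)$. If $p\ge3$, it is also convex.

\begin{lemma}\label{lem:replace}
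Let $A_0,A_1,A_2$ be real symmetric matrices, let $e\ne0,b_1,b_2$ be real vectors of the matching sizes, and put
\[
M_i=\begin{pmatrix}A_0&eb_i^\top\\ b_ie^\top&A_i\end{pmatrix}\qquad(i=1,2).
\]
If $b_2^\top k_\lambda(A_2)b_2\ge b_1^\top k_\lambda(A_1)b_1$ for all $\lambda\in\mathbb R$, then
\[
\E_p^+(M_2)-\E_p^+(A_2)\ge\E_p^+(M_1)-\E_p^+(A_1).
\]
If the hypothesis is strict for all $\lambda$, then so is the conclusion.
\end{lemma}

\begin{proof}
For $0\le\tau\le1$ let
\[
L_\tau=\begin{pmatrix}
A_0&\sqrt{1-\tau}\,eb_1^\top&\sqrt\tau\,eb_2^\top\\
\sqrt{1-\tau}\,b_1e^\top&A_1&0\\
\sqrt\tau\,b_2e^\top&0&A_2
\end{pmatrix},
\]
and extend all vectors by zeros. We must compare $\tr f(L_1)=\E_p^+(M_2)+\E_p^+(A_1)$ with $\tr f(L_0)=\E_p^+(M_1)+\E_p^+(A_2)$. For $0<\tau<1$,
\[
\frac{d}{d\tau}\tr f(L_\tau)
=\frac{e^\top f'(L_\tau)b_2}{\sqrt\tau}-\frac{e^\top f'(L_\tau)b_1}{\sqrt{1-\tau}} .
\]
If $A_2y=xy$, then $(L_\tau-xI)y=\sqrt\tau\,(b_2^\top y)e$ and $e^\top y=0$. Hence
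\[
e^\top f'(L_\tau)y=e^\top k_x(L_\tau)(L_\tau-xI)y=\sqrt\tau\,(b_2^\top y)\,e^\top k_x(L_\tau)e .
\]
Expand $b_2$ in eigenvectors of $A_2$, and treat $b_1$ in the same way. This gives
\[
\frac{d}{d\tau}\tr f(L_\tau)
=\int\bigl(b_2^\top k_\lambda(A_2)b_2-b_1^\top k_\lambda(A_1)b_1\bigr)\,d\sigma_{L_\tau,e}(\lambda),
\]
and both assertions follow.
\end{proof}

\subsection{Critical graphs and terminal pieces}

\begin{definition}
Let $p>2$. A connected graph $G$ of order $n$ is \emph{$p$-critical} if it contains a cycle, $\E_p^+(G)\le\PP_p(n)$, and every connected graph $G'$ with fewer edges satisfies $\E_p^+(G')\ge\PP_p(|V(G')|)$.
\end{definition}

Our task is to show that no such graph exists. We first isolate the part of $G$ in which we work.

\begin{lemma}\label{lem:piece}
A connected graph $G$ with a cycle has induced subgraphs $F\subseteq H$ and a vertex $r\in V(F)$ with the following properties.
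\begin{enumerate}[label=\textup{(\roman*)}]
\item $F$ is the union of $\beta\ge1$ blocks of $G$, each of which contains $r$ and has at least three vertices.
\item Each component of $H-E(F)$ is a tree containing exactly one vertex of $F$.
\item $G-V(H)$ is connected or empty, and every edge leaving $H$ is incident with $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a vertex $o$. Every block has a unique vertex nearest to $o$, its \emph{top}, and all paths from $o$ enter the block there. Among the tops of blocks with at least three vertices, let $r$ be farthest from $o$. Obtain $H$ from $G$ by deleting the component of $G-r$ that contains $o$; if $r=o$, put $H=G$. Then (iii) holds, and $H$ contains all blocks with top $r$. Every other vertex of $H$ is farther from $o$ than $r$ is, so every block of $H$ with at least three vertices has top $r$. Let $F$ be the union of these blocks. The remaining edges of $H$ are bridges, which gives (ii).
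\end{proof}

We keep the notation $F,H,r,\beta$ from now on. For $v\in V(F)$, let $T_v$ be the tree in (ii) that contains $v$, and let $t_v$ be the degree of $v$ in $T_v$. If $v\ne r$, then $G-v$ and $H-v$ both have $t_v+1$ components. The graph $H-r$ has $t_r+\beta$ components.

\begin{lemma}\label{lem:critical}
Let $G$ be $p$-critical, $X\in\{G,H\}$ and $v\in V(X)$. Let $n_1,\ldots,n_q$ list the orders of the components of $X-v$ and, if $X\ne G$, the order of $G-V(H)$. Then
\[
\gamma_p(X,v)\le\DD_p(n_1,\ldots,n_q).
\]
\end{lemma}

\begin{proof}
The $q$ listed graphs are connected and have fewer edges than $G$. By~\eqref{eq:super},
\[
\PP_p(n)\ge\E_p^+(G)\ge\gamma_p(X,v)+\sum_{i=1}^q\PP_p(n_i).\qedhere
\]
\end{proof}

\section{The phase estimate for \texorpdfstring{$2<p<3$}{2<p<3}}\label{sec:small}

In this section we write
\[
s=p/2,\qquad \alpha=\pi(s-1),\qquad \phi_a(u)=au^2-\log(1+au^2).
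\]

\subsection{Integral representation and the path deficit}

For a vertex $v$ of a graph $X$, let $c$ be the indicator vector of $N_X(v)$. Taking a Schur complement gives, for $u>0$,
\begin{equation}\label{eq:R}
R(u):=\frac{\det(I+iuA(X))}{\det(I+iuA(X-v))}
=1+u^2c^\top\bigl(I+iuA(X-v)\bigr)^{-1}c .
\end{equation}
In particular $\Re R\ge1$. All logarithms are principal.

\begin{lemma}\label{lem:coulson}
For $2<p<4$ and $a\ge0$,
\begin{equation}\label{eq:mellin}
a^s=\frac{p\sin\alpha}{\pi}\int_0^\infty\phi_a(u)\,\frac{du}{u^{p+1}} .
\end{equation}
If $2<p<3$, or if $2<p<4$ and $X$ is bipartite, then
\begin{equation}\label{eq:coulson}
\gamma_p(X,v)=\frac p\pi\int_0^\infty
\Im\Bigl[e^{i\alpha}\bigl(d_X(v)u^2-\log R(u)\bigr)\Bigr]\frac{du}{u^{p+1}} .
\end{equation}
\end{lemma}

\begin{proof}
Formula~\eqref{eq:mellin} follows from one integration by parts and Euler's integral $\int_0^\infty y^{\kappa-1}(1+y)^{-1}dy=\pi/\sin\pi\kappa$ for $0<\kappa<1$; it is~\cite[Lemma~3.1]{LT}. For a bipartite graph, $\det(I+iuA)=\prod_{\lambda_i>0}(1+u^2\lambda_i^2)$, so~\eqref{eq:coulson} follows from~\eqref{eq:mellin}.

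Now let $2<p<3$. The same computation gives
\[
\int_0^\infty\Bigl(\log(1+zu)-zu+\frac{z^2u^2}2\Bigr)\frac{du}{u^{p+1}}=\frac{\pi z^p}{p\sin\pi p}
\]
for $z>0$, and hence for $z\notin(-\infty,0]$ by analytic continuation. Take $z=ix$ with $x$ real, multiply by $e^{i\pi s}=-e^{i\alpha}$, and take imaginary parts. The number $e^{i\pi s}(ix)^p$ equals $x^pe^{i\pi p}$ for $x>0$ and is real for $x<0$. Therefore
\[
x_+^p=\frac p\pi\int_0^\infty
\Im\Bigl[e^{i\alpha}\Bigl(iux+\frac{u^2x^2}2-\log(1+iux)\Bigr)\Bigr]\frac{du}{u^{p+1}} .
\]
Sum this over the eigenvalues of $X$ and subtract the sum for $X-v$. The linear terms vanish and the quadratic terms give $d_X(v)u^2$. The logarithms combine to $\log R$, by continuity from $u=0$.
\end{proof}

The next bound is implicit in the proof of~\cite[Lemma~3.5]{LT}.

\begin{lemma}\label{lem:deficit}
For $2<p\le4$, we have $\DD_p(n_1,\ldots,n_q)\le(q+1)^s-1$.
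\end{lemma}

\begin{proof}
By continuity we may assume $p<4$. Let $X$ be the tree in which a vertex $v$ is joined to one end of each of $P_{n_1},\ldots,P_{n_q}$. Theorem~\ref{thm:LT} for trees gives $\DD_p(n_1,\ldots,n_q)\le\gamma_p(X,v)$. The spectral measure $\sigma_i$ of an end of $P_{n_i}$ is a symmetric probability measure with second moment at most $1$. By Jensen's inequality,
\[
R(u)=1+u^2\sum_{i=1}^q\int\frac{d\sigma_i(x)}{1+u^2x^2}\ge1+\frac{qu^2}{1+u^2}.
\]
Hence $qu^2-\log R\le\phi_{q+1}-\phi_1$, and Lemma~\ref{lem:coulson} finishes the proof.
\end{proof}

\subsection{Eliminating pendant trees}

We consider three types of pairs $(X,v)$ with $v\in V(F)$:
\begin{enumerate}[label=(\Roman*)]
\item $X=G$, and $v$ is neither equal nor adjacent to $r$;
\item $X=H$ and $v\ne r$;
\item $X=H$ and $v=r$.
\end{enumerate}
We call these pairs \emph{admissible}. What they share is that, for $w=v$ and for each $w\in N_F(v)$, all edges of $X$ at $w$ lie in $F$ or in $T_w$. For an admissible pair we write
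\[
d=d_F(v),\qquad t=t_v,\qquad
\MM(v):=\sum_{y\in V(F)\setminus\{v\}}|N_F(y)\cap N_F(v)|^2 .
\]
Let $A'=A(X-V(T_v))$, let $b$ be the indicator vector of $N_F(v)$, and put $\sigma=\sigma_{A',b}$.

The second moment of $\sigma$ can be much larger than $\MM(v)$, because of the trees $T_w$. On the imaginary axis this excess can be discarded.

\begin{lemma}\label{lem:eliminate}
Let $(X,v)$ be admissible and $u>0$. There are a real number $D\in[1,1+tu^2]$ and a finitely supported positive measure $\hat\sigma$, both depending on $u$, such that
\[
R(u)=D+u^2\int\frac{d\sigma(x)}{1+iux},
\qquad
\int\frac{d\sigma(x)}{1+iux}=\int\frac{d\hat\sigma(x)}{1+iux},
\]
and
\[
0<\hat\sigma(\mathbb R)\le d,\qquad
\int x\,d\hat\sigma\ge0,\qquad
\int x^2\,d\hat\sigma\le\MM(v).
\]
\end{lemma}

\begin{proof}
For $w\in V(F)$, let $c_w$ be the indicator vector of the neighbors of $w$ in $T_w$, and put
\[
D_w=1+u^2c_w^\top\bigl(I+iuA(T_w-w)\bigr)^{-1}c_w .
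\]
The spectral measure of $c_w$ is symmetric and has mass $t_w$, so $D_w$ is real and $1\le D_w\le1+t_wu^2$. The formula for $R$ follows from~\eqref{eq:R}, with $D=D_v$.

Take the Schur complement of $I+iuA'$ that eliminates $T_w-w$ for all $w\in N_F(v)$. It equals $\Lambda+iu\tilde A$, where $\tilde A$ is the adjacency matrix of the remaining graph and $\Lambda$ is diagonal, with entry $D_w$ at $w\in N_F(v)$ and entry $1$ elsewhere. Put $\hat A=\Lambda^{-1/2}\tilde A\Lambda^{-1/2}$ and $\hat b=\Lambda^{-1/2}b$. Then
\[
b^\top(I+iuA')^{-1}b=\hat b^\top(I+iu\hat A)^{-1}\hat b .
\]
Take $\hat\sigma=\sigma_{\hat A,\hat b}$. Entrywise, $0\le\hat A\le\tilde A$ and $0\le\hat b\le b$. Hence $\|\hat b\|^2\le d$, $\hat b^\top\hat A\hat b\ge0$ and $\|\hat A\hat b\|^2\le\|\tilde Ab\|^2=\MM(v)$.
\end{proof}

\subsection{The gain estimate}

For $\rho\ge1$ define
\[
\theta(\rho):=\frac{1+\log(\rho+1/2)}{2\pi}.
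\]

\begin{proposition}\label{prop:phase}
Let $2<p<3$ and let $(X,v)$ be admissible. Suppose that $\MM(v)\le\rho d^2$, where $\rho\ge1$ and $\theta(\rho)\le1$. Then
\[
\gamma_p(X,v)>(d+t)^s-\bigl(\theta(\rho)d\bigr)^s .
\]
\end{proposition}

\begin{proof}
Put $m=\rho d$. Fix $u>0$, and take $D$ and $\hat\sigma$ from Lemma~\ref{lem:eliminate}. Let $a$ be the mass of $\hat\sigma$, and let $\bar x$ and $\nu$ be the mean and variance of $\hat\sigma/a$. Then
\[
a\le d\le m,\qquad \bar x\ge0,\qquad a\nu\le dm .
\]
Let $\mathbb D$ be the closed disc with diameter $[0,1]$. It contains $1/(1+iux)$ for all real $x$, and its nonzero points are those with $\Re(1/\omega)\ge1$. In an orthonormal basis of $L^2(\hat\sigma)$ that starts with a constant function, multiplication by $x$ has the form $\left(\begin{smallmatrix}\bar x&y^\top\\ y&J\end{smallmatrix}\right)$ with $\|y\|^2=\nu$. By convexity of $\mathbb D$, we have $y^\top(I+iuJ)^{-1}y=\nu\omega$ for some $\omega\in\mathbb D$. So a Schur complement gives
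\[
R=D+\frac{au^2}{Z},\qquad Z=1+iu\bar x+\nu u^2\omega .
\]
Put $R_0=D+au^2$. Since $\Re Z\ge1$, we have $|R|\le R_0\le1+(d+t)u^2$. We claim that
\begin{equation}\label{eq:pointwise}
\Im\Bigl[e^{i\alpha}\log\frac R{R_0}\Bigr]
\le\frac{1-\sin\alpha}2\,\log\Bigl(1+\frac{dmu^4}{1+(d+m)u^2}\Bigr).
\end{equation}

The left side is $\sin\alpha\log|R/R_0|+\cos\alpha\arg R$, and $0<\alpha<\pi/2$. If $\Im Z\ge0$, then $\arg R\le0$, so the left side is non-positive and the claim holds.

Suppose that $\Im Z<0$. Then $\nu>0$, and $Z=1+\nu u^2\omega'$, where $\omega'=\omega+i\bar x/(\nu u)$ satisfies $\Im\omega\le\Im\omega'<0$. Hence $\omega'\in\mathbb D$. Now
\[
\log\frac R{R_0}
=\log\frac{1+(D/R_0)\nu u^2\omega'}{1+\nu u^2\omega'}
=-\int_{(D/R_0)\nu u^2}^{\nu u^2}\frac{\omega'}{1+\tau\omega'}\,d\tau .
\]
The integrand lies in $(1+\tau)^{-1}\mathbb D$, because its reciprocal has real part at least $1+\tau$. The maximum of $\Im(-e^{i\alpha}z)$ over $z\in\mathbb D$ is $(1-\sin\alpha)/2$. Also $D/R_0\ge1/(1+au^2)$. So the left side of~\eqref{eq:pointwise} is at most
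\[
\frac{1-\sin\alpha}2\int_{\nu u^2/(1+au^2)}^{\nu u^2}\frac{d\tau}{1+\tau}
=\frac{1-\sin\alpha}2\,\log\Bigl(1+\frac{a\nu u^4}{1+(a+\nu)u^2}\Bigr).
\]
Since $a\le d\le\sqrt{dm}$, we have
\[
\frac1{a\nu}\ge\frac1{dm},
\qquad
\frac1a+\frac1\nu\ge\frac1a+\frac a{dm}\ge\frac1d+\frac1m .
\]
These two inequalities allow us to replace $(a,\nu)$ by $(d,m)$, which proves~\eqref{eq:pointwise}.

The logarithm on the right of~\eqref{eq:pointwise} equals $\phi_{d+m}-\phi_d-\phi_m$. As $d_X(v)=d+t$, it follows that
\[
\Im\bigl[e^{i\alpha}(d_X(v)u^2-\log R)\bigr]
\ge\phi_{d+t}\sin\alpha-\frac{1-\sin\alpha}2\,(\phi_{d+m}-\phi_d-\phi_m).
\]
Integrating by means of Lemma~\ref{lem:coulson}, we obtain
\[
\gamma_p(X,v)\ge(d+t)^s-\frac{1-\sin\alpha}{2\sin\alpha}\bigl((1+\rho)^s-1-\rho^s\bigr)d^s .
\]
By Lemma~\ref{lem:theta}, the subtracted term is less than $(\theta(\rho)d)^s$.
\end{proof}

\subsection{Vertices of large degree}

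When $\rho$ is very large, Proposition~\ref{prop:phase} gives nothing. The following bound takes over.

\begin{proposition}\label{prop:dense}
Let $(X,v)$ be admissible, with $d\ge60$ and $\MM(v)\le d^3$. Then $\gamma_p(X,v)\ge(t+3)^{p/2}$ for every $p\ge2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gain}(i), it is enough to treat $p=2$. Taking imaginary parts in Lemma~\ref{lem:eliminate} gives
\[
\int\frac{x\,d\sigma}{1+u^2x^2}
=\int x\,d\hat\sigma-\int\frac{u^2x^3\,d\hat\sigma}{1+u^2x^2}
\ge-\frac u2\,\MM(v).
\]
Integrate over $0<u<1/(2d)$ to get $\int\arctan(x/2d)\,d\sigma\ge-d/16$. Put $\lambda=\sqrt3$. Since $\sigma$ has mass $d$, Lemma~\ref{lem:arctan} yields
\[
S:=b^\top(\lambda I+A'_-)^{-1}b
=\int\frac{d\sigma(x)}{\lambda+x_-}
\ge\frac{8d-2d}{d\lambda}=2\lambda .
\]

Write $A(X)=A_0+B$, where $A_0=A(T_v)\oplus A'$ and $B=e_vb^\top+be_v^\top$. Let $\Pi$ be the projection onto the eigenspaces of $A(T_v)$ with non-negative eigenvalues. By symmetry, $\kappa:=e_v^\top\Pi e_v\ge1/2$. The nonzero vector
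\[
z=\frac S\lambda\,\Pi e_v+(\lambda I+A'_-)^{-1}b
\]
satisfies
\[
z^\top\bigl(B-(A_0)_--\lambda I\bigr)z
=\frac{2\kappa S^2}\lambda-\frac{\kappa S^2}\lambda-S\ge0 .
\]
Rescale $z$ to unit length, so that $z^\top(B-(A_0)_-)z\ge\lambda$.

For every symmetric $M$ and positive semidefinite $Y$,
\[
\E_2^+(M)\ge2\tr(M_+Y)-\tr Y^2\ge2\tr(MY)-\tr Y^2 .
\]
Take $M=A(X)$ and $Y=(A_0)_++\lambda zz^\top$. The matrix $(A_0)_+$ is block diagonal, so $\tr(B(A_0)_+)=0$, and we find
\[
\E_2^+(X)\ge\E_2^+(A_0)+2\lambda\,z^\top\bigl(B-(A_0)_-\bigr)z-\lambda^2\ge\E_2^+(A_0)+3 .
\]
Finally, $\E_2^+(A_0)-\E_2^+(X-v)=\gamma_2(T_v,v)=t$.
\end{proof}

\subsection{Triangular blocks}

\begin{lemma}\label{lem:triangle}
If $G$ is $p$-critical, then no block of $F$ is a triangle.
\end{lemma}

\begin{proof}
Suppose that $\{r,v,w\}$ spans a block. The tree $K$ formed by $T_v$, $T_w$ and the edge $vw$ is a component of $G-r$. Fix $\lambda$ and write $Q=k_\lambda(A(K))$. This matrix is positive semidefinite, and the Perron vector of $K$ shows that $Q_{ww}>0$.

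Let $\Psi$ be a primitive of $k_\lambda$, and let $A_\tau$ be $A(K)$ with weight $\tau$ on the edge $vw$. The function $\tau\mapsto\tr\Psi(A_\tau)$ is convex because $\Psi$ is convex. It is even because $vw$ is a bridge of $K$, so that $A_{-\tau}$ is similar to $A_\tau$. Its derivative at $\tau=1$, which is $2Q_{vw}$, is therefore non-negative. Thus
\[
(e_v+e_w)^\top Q(e_v+e_w)>e_v^\top Qe_v .
\]
Apply Lemma~\ref{lem:replace} with $A_0=A(G-V(K))$, $e=e_r$, $A_1=A_2=A(K)$, $b_1=e_v$ and $b_2=e_v+e_w$. It gives $\E_p^+(G)>\E_p^+(G-rw)$. The graph $G-rw$ is connected and has fewer edges than $G$, so $\E_p^+(G-rw)\ge\PP_p(n)$. This contradicts criticality.
\end{proof}

\subsection{Excluding critical graphs}

\begin{theorem}\label{thm:small}
For $2<p<3$, there is no $p$-critical graph.
\end{theorem}

\begin{proof}
Suppose that $G$ is $p$-critical. To an admissible pair we assign the number
\[
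h=\begin{cases}
d-1&\text{for type (I)},\\
d-2&\text{for type (II)},\\
d-\beta-1&\text{for type (III)}.
\end{cases}
\]
The list in Lemma~\ref{lem:critical} then has at most $q:=d+t-h$ entries. By Lemma~\ref{lem:deficit},
\begin{equation}\label{eq:upper}
\gamma_p(X,v)\le(q+1)^s-1 .
\end{equation}
Consequently, no admissible pair satisfies
\begin{equation}\label{eq:test}
h\ge1,\qquad \MM(v)\le\rho d^2,\qquad \theta(\rho)d\le h
\qquad\text{for some }\rho\ge1 .
\end{equation}
Indeed, Proposition~\ref{prop:phase} and convexity of $x^s$ would give $\gamma_p(X,v)>(q+h)^s-h^s\ge(q+1)^s-1$.

We shall use the numerical bounds
\[
\theta(1)<\tfrac14,\quad
\theta(\tfrac43)<\tfrac13,\quad
\theta(7)<\tfrac12,\quad
\theta(10)<\tfrac79,\quad
\theta(59)<\tfrac9{11}.
\]
Let $\Delta$ be the largest value of $d_F(y)$ over $y\in V(F)\setminus\{r\}$, and let $d_r=d_F(r)$. If $r\notin N_F(v)$, which includes the case $v=r$, then
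\[
\sum_{y\ne v}|N_F(y)\cap N_F(v)|=\sum_{w\in N_F(v)}(d_F(w)-1)\le d(\Delta-1).
\]
Each summand on the left is at most $d$, and it is at most $\Delta$ when $v=r$. Hence
\begin{equation}\label{eq:M}
\MM(v)\le(\Delta-1)d^2\quad\text{if }r\notin N_F(v),
\qquad\qquad
\MM(r)\le\Delta^2d_r .
\end{equation}

\ppar{Case 1}
\emph{$\Delta\le8$, and some $v\in V(F)\setminus\{r\}$ is not adjacent to $r$.}
Use $v$ with type (I). We have $\MM(v)\le7d^2$, and $h=d-1\ge d/2\ge1$. So~\eqref{eq:test} holds with $\rho=7$.

\ppar{Case 2}
\emph{$\Delta\le8$, and $r$ is adjacent to all other vertices of $F$.}
Use type (III), so that $d=d_r$. Lemma~\ref{lem:triangle} gives $d\ge3\beta$. If $d\ge4$, then $\beta+1\le d/2$: this is clear for $\beta=1$, and for $\beta\ge2$ we have $\beta+1\le3\beta/2$. Thus $h\ge d/2$, and~\eqref{eq:test} holds with $\rho=7$. If $d=3$, then $F$ has four vertices, $h=1$ and $\MM(r)\le3\cdot2^2$. So~\eqref{eq:test} holds with $\rho=4/3$.

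\ppar{Case 3}
\emph{$\Delta\ge9$ and $d_r\ge\Delta^2$.}
Use type (III). By~\eqref{eq:M}, $\MM(r)\le d^2$. Each block contributes at least $2$ to $d=d_r$, so $h\ge d/2-1\ge d/4$. Thus~\eqref{eq:test} holds with $\rho=1$.

\ppar{Case 4}
\emph{$\Delta\ge9$ and $d_r<\Delta^2$.}
Choose $v\ne r$ with $d=d_F(v)=\Delta$, and use type (II). We claim that $\MM(v)\le d^3$. This follows from~\eqref{eq:M} unless $v$ is adjacent to $r$. In that case, let $c_y$ be the number of common neighbors of $y$ and $v$ in $F-r$. Then $c_y\le d-1$ and $\sum_{y\ne v}c_y\le(d-1)^2$. The vertex $r$ adds one common neighbor for at most $d_r$ vertices $y$. Hence
\[
\MM(v)\le\sum_{y\ne v}c_y(c_y+2)+d_r\le(d+1)(d-1)^2+d^2\le d^3 .
\]
If $9\le d\le10$, then $\theta(d)<7/9\le1-2/d$. If $11\le d\le59$, then $\theta(d)<9/11\le1-2/d$. In both ranges~\eqref{eq:test} holds with $\rho=d$. If $d\ge60$, then Proposition~\ref{prop:dense} gives $\gamma_p(H,v)\ge(t+3)^s$. This contradicts~\eqref{eq:upper}, because $q=t+2$.

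\medskip
Every case leads to a contradiction.
\end{proof}

\section{Convexity and closed walks for \texorpdfstring{$p\ge3$}{p>=3}}\label{sec:large}

\subsection{Closed walks and path deficits}

We record two walk counts. Closed $4$-walks that are not $4$-cycles traverse a single edge or a path with two edges, and counting those through $v$ gives
\begin{equation}\label{eq:W4}
\tfrac12W_4(G,v)\ge d_G(v)^2+2\sum_{w\in N_G(v)}(d_G(w)-1).
\end{equation}
Next, the eigenvalues of $C_k$ are $2\cos(2\pi l/k)$ for $0\le l<k$, and those of $P_{k-1}$ are $2\cos(\pi l/k)$ for $0<l<k$. Expanding their powers by the binomial theorem, we get
\begin{equation}\label{eq:cycle}
W_{2j}(C_k,v)
=k\sum_{l:\,k\mid 2l}\binom{2j}{j+l}-k\sum_{l:\,k\mid l}\binom{2j}{j+l}+4^j\ge4^j
\qquad(j\ge1),
\end{equation}
with equality when $k$ is odd.

\begin{lemma}\label{lem:increments}
Let $p\ge4$. Then
\[
\DD_p(a)\le0.2\cdot2^p,
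\qquad
\DD_p(n_1,\ldots,n_q)\le0.52\,(q-1)\,2^p\quad(q\ge2).
\]
If $4\le p\le5$, then also $\DD_p(a)<2^{p/2}$.
\end{lemma}

\begin{proof}
The number $\DD_p(a)$ is the gain at an end of a path, and $\DD_p(a,a')$ is the gain at an interior vertex. A closed walk that visits a given end of a path is determined by its sequence of left and right steps (compare~\cite[Lemma~6.3]{LT}). Also, every path is a subgraph of an odd cycle. By~\eqref{eq:walks} and~\eqref{eq:cycle}, for $j\ge2$,
\[
\DD_{2j}(a)\le\frac12\binom{2j}j\le\frac3{16}\,4^j,
\qquad
\DD_{2j}(a,a')\le\frac12\,4^j .
\]
Write $p=2j+2\tau$ with $j\ge2$ and $0\le\tau\le1$. Lemma~\ref{lem:gain}(ii) gives
\[
\gamma_p\le\frac{1+\tau/j}{(1+1/j)^\tau}\,\gamma_{2j}^{1-\tau}\gamma_{2j+2}^\tau .
\]
The logarithm of the fraction vanishes at $\tau=0$ and $\tau=1$, and its second derivative is at least $-1/4$. So the fraction is at most $e^{1/32}<1.04$. This proves the first bound, and the second for $q=2$. For larger $q$ use induction: with $N=1+n_1+\cdots+n_{q-1}$,
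\[
\PP_p(N+n_q)\le\PP_p(N+n_q+1)=\PP_p(N)+\PP_p(n_q)+\DD_p(N,n_q).
\]

If $4\le p\le5$, take $j=2$ and $\tau\le1/2$. From $\DD_4(a)\le3$ and $\DD_6(a)\le10$ we obtain
\[
\frac{\DD_p(a)}{2^{p/2}}\le\frac{3p}{16}\Bigl(\frac{10}9\Bigr)^\tau\le\frac{15}{16}\sqrt{\frac{10}9}<1.\qedhere
\]
\end{proof}

\subsection{The range \texorpdfstring{$3\le p\le5$}{3<=p<=5}}

\begin{theorem}\label{thm:middle}
For $3\le p\le5$, there is no $p$-critical graph.
\end{theorem}

\begin{proof}
Suppose that $G$ is $p$-critical. Take any $v\in V(F)\setminus\{r\}$, and put $d=d_F(v)\ge2$ and $t=t_v$. Let $A'=A(G-V(T_v))$, and let $b$ be the indicator vector of $N_F(v)$. Since $k_\lambda$ is convex, non-decreasing and non-negative, and $b^\top A'b\ge0$, Jensen's inequality gives
\[
b^\top k_\lambda(A')b\ge d\,k_\lambda(b^\top A'b/d)\ge2k_\lambda(0).
\]
Let $T^*$ be $T_v$ with two new leaves attached at $v$. Apply Lemma~\ref{lem:replace} with $A_0=A(T_v)$, $e=e_v$, $(A_2,b_2)=(A',b)$, and with $A_1$ the $2\times2$ zero matrix and $b_1=(1,1)^\top$. It gives $\E_p^+(G)-\E_p^+(A')\ge\E_p^+(T^*)$. Subtracting $\E_p^+(T_v-v)$, we get
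\[
\gamma_p(G,v)\ge\gamma_p(T^*,v).
\]
We show that the right side exceeds the path deficit of the $t+1$ components of $G-v$, contrary to Lemma~\ref{lem:critical}.

If $p\le4$, then Lemma~\ref{lem:gain}(i) gives $\gamma_p(T^*,v)\ge(t+2)^{p/2}$, and Lemma~\ref{lem:deficit} applies.

Let $4<p\le5$. Suppose that $T_v-v$ has $\ell$ single-vertex components and $g$ larger ones, so that $t=\ell+g$. By~\eqref{eq:W4} and Lemma~\ref{lem:gain}(i),
\[
\gamma_p(T^*,v)\ge\bigl((2+g+\ell)^2+2g\bigr)^{p/4}.
\]
Since $\PP_p(1)=0$, appending an entry $1$ to the arguments of $\DD_p$ adds one term of the form $\DD_p(a)$. So if $g=0$, Lemma~\ref{lem:increments} shows that the deficit is less than
\[
(1+\ell)2^{p/2}\le(1+\ell/2)^{p/2}2^{p/2}=(2+\ell)^{p/2},
\]
as required. If $g\ge1$, the deficit is at most $(0.52g+0.2\ell)2^p$. Put $y=((2+g+\ell)^2+2g)/16$. Then $y\ge11/16>0.9^4$, so the gain is at least $2^py^{p/4}\ge0.9\,y\,2^p$. Moreover $16y\ge g^2+6g+4+6\ell$, whence
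\[
16\,(0.9y-0.52g-0.2\ell)\ge0.9g^2-2.92g+3.6+2.2\ell>0 .
\]
The last step holds because the quadratic in $g$ has negative discriminant.
\end{proof}

\subsection{The range \texorpdfstring{$p\ge5$}{p>=5}}

\begin{lemma}\label{lem:odd}
If $j\ge1$ and $p\ge2j+1$, then $\gamma_p(G,v)\ge\bigl(\frac12W_{2j}(G,v)\bigr)^{p/2j}$.
\end{lemma}

\begin{proof}
Let $k=2j+1$. By~\eqref{eq:walks}, $\gamma_k^+\ge\gamma_k^-$. Lemma~\ref{lem:gain}(i), convexity and~\eqref{eq:walks} then give
\[
\gamma_k^+\ge\frac{\gamma_k^++\gamma_k^-}2
\ge\frac{(\gamma_{2j}^+)^{k/2j}+(\gamma_{2j}^-)^{k/2j}}2
\ge\Bigl(\frac{W_{2j}}2\Bigr)^{k/2j}.
\]
Apply Lemma~\ref{lem:gain}(i) once more to pass from $k$ to $p$.
\end{proof}

\begin{theorem}\label{thm:large}
For $p\ge5$, there is no $p$-critical graph.
\end{theorem}

\begin{proof}
Suppose that $G$ is $p$-critical. Let $v$ lie on a cycle $C$, and let $q$ be the number of components of $G-v$. Then $d_G(v)\ge q+1$. In each case below, the gain at $v$ exceeds the bound of Lemma~\ref{lem:increments}, which contradicts Lemma~\ref{lem:critical}.

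First let $q\ge3$. By~\eqref{eq:W4}, $\frac12W_4(G,v)\ge(q+1)^2+4>16$. So Lemma~\ref{lem:odd} with $j=2$ gives
\[
\gamma_p(G,v)\ge\frac{(q+1)^2+4}{16}\,2^p>0.52\,(q-1)\,2^p ,
\]
where the last step holds because $q^2-6.32q+13.32>0$.

Now let $q\le2$, and choose $j\ge2$ with $2j+1\le p<2j+3$. Then $p/2j<2$. If $q=1$, then~\eqref{eq:cycle} and Lemma~\ref{lem:odd} give
\[
\gamma_p(G,v)\ge(1/2)^2\,2^p>0.2\cdot2^p .
\]
If $q=2$, there is an edge $vw$ outside $C$. Consider the closed walks of length $2j$ that make one excursion $v\to w\to v$ and otherwise use edges of $C$. The excursion can start at any of the $2j$ cyclic positions, so their number is at least
\[
2j\binom{2j-2}{j-1}\ge\frac12\,4^j .
\]
Here equality holds for $j=2$, and the ratio of the two sides is non-decreasing in $j$. Adding the walks inside $C$, we get $\frac12W_{2j}(G,v)\ge\frac34\,4^j$. Hence
\[
\gamma_p(G,v)\ge(3/4)^2\,2^p>0.52\cdot2^p.\qedhere
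\]
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p>2$. For a tree we have $\E_p^+=\frac12\E_p$, so the assertion for trees, including the equality case, is contained in Theorem~\ref{thm:LT}.

Suppose that some connected graph $G$ with a cycle satisfies $\E_p^+(G)\le\PP_p(|V(G)|)$, and choose one with the fewest edges. By this choice and the tree case, $G$ is $p$-critical. This contradicts Theorem~\ref{thm:small}, \ref{thm:middle} or~\ref{thm:large}. So the inequality is strict for every connected graph with a cycle.

Letting $p\downarrow2$ gives the inequality for $p=2$.
\end{proof}

The following consequence contains the inequality of Theorem~\ref{thm:LT} as the case $\tau=1$.

\begin{corollary}\label{cor:mixed}
Let $G$ be connected of order $n$. For $p\ge2$ and $0\le\tau\le1$,
\[
\E_p^+(G)+\tau\E_p^-(G)\ge\E_p^+(P_n)+\tau\E_p^-(P_n).
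\]
\end{corollary}

\begin{proof}
By~\cite[Lemma~2.1]{LT}, $G$ has a connected bipartite spanning subgraph $G'$ with $\E_p(G)\ge\E_p(G')$. Theorem~\ref{thm:main} gives $\E_p(G')=2\E_p^+(G')\ge2\PP_p(n)$. Therefore
\[
\E_p^+(G)+\tau\E_p^-(G)=(1-\tau)\E_p^+(G)+\tau\E_p(G)\ge(1+\tau)\PP_p(n).\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not extend from powers to all non-decreasing convex functions of $(\lambda_i)_+^2$. Attach a leaf to each vertex of $P_3$. The squares of the positive eigenvalues of the resulting tree are $2+\sqrt3$, $1$ and $2-\sqrt3$, so $\sum_i\bigl((\lambda_i)_+^2-\frac14\bigr)_+=4.25$. For $P_6$ the same sum is $\frac92-4\cos^2\frac{3\pi}7>4.3$.
\end{remark}

\appendix

\section{Elementary scalar inequalities}\label{app}

\begin{lemma}\label{lem:theta}
Let $1<s<3/2$ and $\alpha=\pi(s-1)$. If $\rho\ge1$ and $\theta=\theta(\rho)\le1$, then
\[
\frac{1-\sin\alpha}{2\sin\alpha}\bigl((1+\rho)^s-\rho^s-1\bigr)<\theta^s .
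\]
\end{lemma}

\begin{proof}
Since $x^{s-1}$ is concave and $s\le e^{s-1}$,
\[
(1+\rho)^s-\rho^s=s\int_\rho^{\rho+1}x^{s-1}\,dx\le s(\rho+\tfrac12)^{s-1}\le e^{2\theta\alpha}.
\]
Next, $\operatorname{artanh}(\sin\alpha)=\int_0^\alpha\sec x\,dx>\alpha$. Thus $\sin\alpha>\tanh\alpha$, and
\[
\frac{1-\sin\alpha}{2\sin\alpha}<\frac{1-\tanh\alpha}{2\tanh\alpha}=\frac1{e^{2\alpha}-1}.
\]
The left side of the lemma is therefore less than
\[
\frac{e^{2\theta\alpha}-1}{e^{2\alpha}-1}
=e^{-(1-\theta)\alpha}\,\frac{\sinh\theta\alpha}{\sinh\alpha}
\le\theta\bigl(e^{-\pi(1-\theta)}\bigr)^{s-1}.
\]
It remains to note that $\theta\ge\theta(1)>1/5$ and that $e^{-\pi(1-\theta)}\le\theta$ on $[1/5,1]$. The latter holds at both endpoints, and hence on the interval by convexity.
\end{proof}

\begin{lemma}\label{lem:arctan}
Let $d\ge60$ and $\lambda=\sqrt3$. For every real $x$,
\[
\frac{d\lambda}{\lambda+x_-}\ge8+32\arctan\frac x{2d}.
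\]
\end{lemma}

\begin{proof}
For $x\ge0$ this follows from $8+16\pi<60$. For $x<0$, put $\psi=\arctan(|x|/2d)$. We must show that
\[
(8-32\psi)\Bigl(\frac\lambda d+2\tan\psi\Bigr)\le\lambda .
\]
This is trivial for $\psi\ge1/4$. For $\psi<1/4$ we have $\tan\psi\le9\psi/8$, and also $\lambda/d\le1/32$. So the left side is at most
\[
(8-32\psi)\Bigl(\frac1{32}+\frac94\psi\Bigr)\le\frac{361}{288}<\sqrt3.\qedhere
\]
\end{proof}

\end{document}
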